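\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{A short proof of well-posedness\\ for the multiscale H\'ebraud--Lequeux model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Canc\`es, Catto, Gati and Le Bris proved that the H\'ebraud--Lequeux equation, coupled with the momentum equation of a planar Couette flow, has a unique global weak solution. We give a shorter proof, which does not use the earlier theory of the uncoupled equation. An explicit formula represents the stress distribution as a mixture of Gaussians. It defines a map which, in a metric built on the Kolmogorov distance, is a contraction on time intervals of any length. The regularity of the solution is then read off its Fourier transform. The contraction estimate does not involve the viscosity. It therefore also gives existence and uniqueness at zero viscosity, once the kinetic equation is written in the frame that moves with the strain.

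\section{The mechanical model and its equations}

H\'ebraud and Lequeux \cite{HL} describe a concentrated suspension as a collection of mesoscopic blocks, whose shear stresses $\sigma\in\RR$ are distributed according to a probability density $p$. Shearing loads the blocks elastically. A block whose stress exceeds a threshold may relax to zero stress, and these relaxations make the stress of all the other blocks diffuse.

Canc\`es, Catto, Gati and Le Bris \cite{CCGL} attach such a density to each point $y$ between two parallel plates, one at rest and the other moving with velocity $V(t)$. We choose units in which the gap, the threshold and the relaxation time equal $1$ (see \cite[Appendix]{CCGL}), and write the velocity of the fluid as $u(t,y)+V(t)y$. For $t>0$, $y\in(0,1)$ and $\sigma\in\RR$, the system is
\begin{subequations}\label{sys}
\begin{gather}
\rho\,\partial_tu-\mu\,\partial^2_{yy}u=\partial_y\tau-\rho\,\dot V(t)\,y\;;\label{eq:u}\\
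\partial_tp+b\,\partial_\sigma p-D(p)\,\partial^2_{\sigma\sigma}p+\un_{\{|\sigma|>1\}}\,p=\frac{D(p)}{\alpha}\,\delta_0(\sigma)\,,\qquad p\ge0\;;\label{eq:p}\\
b=G_0\,(\partial_yu+V)\,,\qquad \tau=\int_\RR\sigma\,p\,d\sigma\,,\qquad D(p)=\alpha\int_{|\sigma|>1}p\,d\sigma\;;\\
u(t,0)=u(t,1)=0\,,\qquad u|_{t=0}=u_0\,,\qquad p|_{t=0}=p_0\;.
\end{gather}
\end{subequations}
The constants $\rho$, $G_0$ and $\alpha$ are positive, $V\in H^1_{\rm loc}(\RR)$ and $V(0)=0$. The viscosity $\mu$ is positive, except in Section~\ref{sec:zero}.

The main theorem of \cite{CCGL} states that \eqref{sys} has a unique global weak solution. Its proof has two layers. The first is the theorem of Canc\`es, Catto and Gati \cite{CCG} on \eqref{eq:p} with $b$ prescribed, obtained from a regularized equation, the Schauder theorem and a vanishing viscosity limit. The second consists of bounds on $p$ and $\partial_\sigma p$ that are uniform in $y$, an $L^2$ stability estimate relying on these bounds, a contraction for the velocity in small time, and a continuation argument. Later works treat the long-time behavior \cite{CL}, a nonlinear martingale problem and a particle approximation for the uncoupled equation \cite{BJ}, and a multidimensional version of the model \cite{OR}. We know of no other proof for the coupled system.

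Here both layers are replaced by one contraction, thanks to two observations.
\begin{enumerate}
\item[(i)] Adding $p$ to both sides of \eqref{eq:p} turns the Duhamel formula into a convex combination of probability measures. Positivity, unit mass and the lower bound on $D(p)$ then hold for every iterate, by inspection.
\item[(ii)] The nonlinear terms are Lipschitz continuous for the uniform distance between distribution functions. In this distance, comparing two iterates amounts to comparing two Gaussians, and no bound on their densities or their derivatives is needed.
\end{enumerate}

Several ingredients are borrowed. The evolution equation for $\tau$ is in \cite{CCGL}. The first term of our Duhamel formula is the Gaussian subsolution by which $D(p)$ is bounded from below in \cite{CCG,CCGL}. Observation (i) is the classical uniformization of a jump process \cite{Jensen}, and the probabilistic reading of \eqref{eq:p} is developed in \cite{BJ}. Contractions on flows of probability measures are standard for McKean--Vlasov equations \cite{Sznitman,PR}, and the exponential weight in time is Bielecki's \cite{Bielecki}. The energy identity of Section~\ref{sec:macro} is the usual one for fluids of Maxwell or Oldroyd type; see for instance \cite[Section 2]{BHLL}.

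The viscosity is introduced in \cite{CCGL} as a regularization, and the case $\mu=0$ with a positive threshold is left open there. Section~\ref{sec:zero}, which is not needed for the main theorem, extends our argument to that case.

\medskip
\noindent{\bf Notation:} We set $\Omega=(0,1)$, $\Omega_T=(0,T)\times\Omega$ and $\tau_0=\int_\RR\sigma p_0\,d\sigma$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Densities are identified with measures, and $\widehat q(\xi)=\int e^{-i\xi\sigma}dq(\sigma)$. The variable $y$ is often omitted. Constants $C$ may depend on $T$ and on the data, but not on $t$, $y$ or $\sigma$.

\section{Existence and uniqueness of the weak solution}\label{sec:main}

For $T>0$, let
\[
\mathcal U_T=C^0([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))\,,\qquad
\mathcal P_T=C^0([0,T];L^2(\RR))\cap L^2(0,T;H^1(\RR))\,.
\]
As in \cite{CCGL}, a \emph{weak solution} on $[0,T]$ is a pair
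\[
u\in\mathcal U_T\,,\qquad p\in L^\infty(\Omega_T;L^1(\RR))\cap L^\infty(\Omega;\mathcal P_T)
\]
satisfying \eqref{sys}, the two evolution equations being understood in the sense of distributions. We shall see that \eqref{eq:p} forces $\tau$ to be a well-defined element of $L^2(\Omega_T)$.

\begin{theorem}\label{main}
Let $\mu>0$ and $u_0\in L^2(\Omega)$. Assume that
\begin{equation}\label{IC}
0\le p_0\in L^\infty(\Omega\times\RR)\,,\qquad \int_\RR p_0\,d\sigma=1\ \text{ a.e. in }\Omega\,,\qquad \int_\RR|\sigma|\,p_0\,d\sigma\in L^2(\Omega)\,,
\end{equation}
and that, for some $\eta>0$ and almost every $y\in\Omega$,
\begin{equation}\label{nondeg}
\alpha\int_{|\sigma+\chi|>1}p_0(y,\sigma)\,d\sigma\ge\eta\qquad\text{for all }\chi\in\RR\,.
\end{equation}
Then \eqref{sys} has exactly one weak solution on each interval $[0,T]$, hence exactly one global weak solution. For every $T>0$,
\begin{gather*}
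p\in L^\infty(\Omega_T\times\RR)\cap C^0([0,T];L^2(\Omega\times\RR))\,,\\
\tau\in L^2(\Omega;L^\infty(0,T))\cap C^0([0,T];L^2(\Omega))\,.
\end{gather*}
Moreover, for almost every $y$ and all $t\ge0$,
\begin{equation}\label{mass}
\int_\RR p(t,y,\sigma)\,d\sigma=1\qquad\text{and}\qquad D(p(t,y))\ge\eta\,e^{-t}\,.
\end{equation}
In particular, $p\in L^\infty(\RR^+\times\Omega;L^1(\RR))$.
\end{theorem}

This is \cite[Theorem 2.1]{CCGL}, with the lower bound on $D(p)$ improved by a factor $2$. After $p$ is modified on a null set of values of $y$, \eqref{mass} holds for every $y$.

From now on we fix an arbitrary $T>0$, and set $\nu=\eta\,e^{-T}$ and $M=\|p_0\|_{L^\infty(\Omega\times\RR)}$. For a finite measure $q\ge0$ on $\RR$, let
\[
Rq=\un_{[-1,1]}\,q+q(\{|\sigma|>1\})\,\delta_0\,,\qquad m(q)=\int_{[-1,1]}\sigma\,dq\,.
\]
The measure $Rq$ is nonnegative and supported in $[-1,1]$. It has the same mass as $q$, and its first moment is $m(q)$. Equation \eqref{eq:p} becomes
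\begin{equation}\label{eq:pR}
\partial_tp+b\,\partial_\sigma p-D(p)\,\partial^2_{\sigma\sigma}p+p=Rp\,.
\end{equation}
We call $B(t)=\int_0^tb\,ds$ the \emph{strain}. The Duhamel formula for \eqref{eq:pR} is $p=\cS[p,B]$, where
\begin{equation}\label{duhamel}
\cS[p,B](t)=e^{-t}\,\Gamma_{0,t}*p_0+\int_0^te^{-(t-s)}\,\Gamma_{s,t}*Rp(s)\,ds
\end{equation}
and $\Gamma_{s,t}$ is the Gaussian law with mean $B(t)-B(s)$ and variance $2\int_s^tD(p)$ (a Dirac mass if the variance is zero).

Taking first moments in \eqref{eq:pR} formally gives $\partial_t\tau+\tau=b+m(p)$. This leads us to the following \emph{linear} system for $(u,\theta)$, in which $m$ is given and $\theta$ stands for $\tau$:
\begin{equation}\label{maxwell}
\left\{
\begin{aligned}
&\rho\,\partial_tu-\mu\,\partial^2_{yy}u=\partial_y\theta-\rho\,\dot V\,y\,,\qquad u(0)=u_0\;;\\
&\theta(t)=\tau_0+B(t)+\int_0^t(m-\theta)\,ds\,,\qquad B(t)=G_0\int_0^t(\partial_yu+V)\,ds\;.
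\end{aligned}
\right.
\end{equation}
Our map is
\[
\cF(p)=\cS[p,B]\,,\qquad\text{where $B$ is given by \eqref{maxwell} with } m=m(p)\,.
\]

We now specify its domain. For probability measures on $\RR$, the distribution function and the Kolmogorov distance are
\[
F_q(x)=q((-\infty,x])\,,\qquad d(q_1,q_2)=\sup_{x\in\RR}|F_{q_1}(x)-F_{q_2}(x)|\,.
\]
Let $\mathcal K$ be the set of atomless probability measures $q$ such that
\begin{equation}\label{DF}
D(q)=\alpha\,\big(1-F_q(1)+F_q(-1)\big)\ge\nu\,.
\end{equation}
Through $q\mapsto F_q$, it is a closed bounded subset of the separable Banach space $C^0([-\infty,+\infty])$. Hence $X=L^2(\Omega_T;\mathcal K)$ is a complete metric space. It contains the time-independent function $p_0$. Measurability of $p:\Omega_T\to\mathcal K$ just means that $F_{p(t,y)}(x)$ is measurable in $(t,y)$ for each $x$.

\begin{proposition}\label{prop}
The map $\cF$ sends $X$ into $X$ and has exactly one fixed point.
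\end{proposition}

We solve \eqref{maxwell} in Section~\ref{sec:macro} and prove the proposition in Sections~\ref{sec:def} and~\ref{sec:contr}. In Section~\ref{sec:weak} we identify fixed points with weak solutions.

\subsection{The strain is a Lipschitz function of $m$}\label{sec:macro}

We use the theorem of J.-L.~Lions on linear parabolic equations \cite[Theorem 10.9]{Brezis}. Let $\cV\subset\cH$ be Hilbert spaces, the embedding being dense and continuous, and let $\mathfrak a$ be a continuous coercive bilinear form on $\cV$. For $Y_0\in\cH$ and $f\in L^2(0,T;\cV')$, there is a unique $Y\in C^0([0,T];\cH)\cap L^2(0,T;\cV)$ with $Y'\in L^2(0,T;\cV')$ such that $Y'+\mathfrak a(Y,\cdot)=f$ and $Y(0)=Y_0$. For functions in this class, $\frac{d}{dt}|Y|_\cH^2=2\langle Y',Y\rangle$.

\begin{lemma}\label{lem:macro}
For each $m\in L^2(\Omega_T)$, system \eqref{maxwell} has a unique solution with $u\in\mathcal U_T$ and $\theta\in C^0([0,T];L^2(\Omega))$. The strains associated with $m_1$ and $m_2$ satisfy
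\begin{equation}\label{lipB}
\|B_1(t)-B_2(t)\|^2\le C\int_0^t\|m_1-m_2\|^2\,ds\,,\qquad 0\le t\le T\,,
\end{equation}
where $C$ depends only on $T$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:macro}:} The second line of \eqref{maxwell} says that $\partial_t\theta+\theta=G_0(\partial_yu+V)+m$ and $\theta(0)=\tau_0$. Existence and uniqueness follow from the theorem above, with $\cH=L^2(\Omega)^2$, $|(u,\theta)|^2_\cH=\rho G_0\|u\|^2+\|\theta\|^2$, $\cV=H^1_0(\Omega)\times L^2(\Omega)$ and
\[
\mathfrak a\big((u,\theta),(v,\psi)\big)=G_0\int_\Omega\big(\mu\,\partial_yu\,\partial_yv+\theta\,\partial_yv-\psi\,\partial_yu\big)+\int_\Omega\theta\,\psi\,.
\]
This form is coercive because the cross terms cancel on the diagonal. If $u,\theta,m,B$ now denote differences between two solutions, then
\[
\frac12\frac{d}{dt}\big(\rho G_0\|u\|^2+\|\theta\|^2\big)+\mu G_0\|\partial_yu\|^2=\int_\Omega(m\,\theta-\theta^2)\le\frac14\|m\|^2\,.
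\]
Thus $\|\theta(t)\|^2\le\frac12\int_0^t\|m\|^2$, and \eqref{lipB} follows from $B(t)=\theta(t)+\int_0^t(\theta-m)$. \fin

\subsection{The map $\cF$ sends $X$ into itself}\label{sec:def}

Let $p\in X$. Since $|m(p)|\le1$, Lemma~\ref{lem:macro} provides $B$. For $s<t$ the variance of $\Gamma_{s,t}$ is at least $2\nu(t-s)>0$, and the weights in \eqref{duhamel} add up to $e^{-t}+\int_0^te^{-(t-s)}ds=1$. So $\cF(p)(t,y)$ is a probability density for almost every $y$ and all $t$. It is measurable in $(t,y)$ by Fubini's theorem. Keeping only the first term of \eqref{duhamel} and using \eqref{nondeg}, we find
\begin{equation}\label{lower}
D\big(\cS[p,B](t)\big)\ge e^{-t}\int_\RR\Big(\alpha\int_{|\sigma+\chi|>1}p_0\,d\sigma\Big)\,d\Gamma_{0,t}(\chi)\ge\eta\,e^{-t}\ge\nu\,.
\end{equation}
Hence $\cF(p)\in X$.

\subsection{The map $\cF$ is a contraction for every $T$}\label{sec:contr}

For $q\in\mathcal K$, an integration by parts gives $m(q)=F_q(1)+F_q(-1)-\int_{-1}^1F_q$. Also, $F_{Rq}(x)$ equals $F_q(x)-F_q(-1)$ on $[-1,0)$, equals $1-F_q(1)+F_q(x)$ on $[0,1]$, and does not depend on $q$ elsewhere. With \eqref{DF}, this shows that on $\mathcal K$
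\begin{equation}\label{lip}
\begin{gathered}
|D(q_1)-D(q_2)|\le2\alpha\,d(q_1,q_2)\,,\qquad |m(q_1)-m(q_2)|\le4\,d(q_1,q_2)\,,\\
d(Rq_1,Rq_2)\le2\,d(q_1,q_2)\,.
\end{gathered}
\end{equation}
Convolution with a probability measure $\Gamma$ does not increase $d$, since $F_{\Gamma*q}=\Gamma*F_q$. It remains to measure the effect of changing the Gaussian.

\begin{lemma}\label{lem:gauss}
For $j=1,2$, let $\Gamma^j$ be the Gaussian law with mean $\beta_j$ and variance $2a_j$, where $a_j\ge h>0$. For every probability measure $q$,
\[
d(\Gamma^1*q,\Gamma^2*q)\le\min\Big(\|q\|_{L^\infty},\frac1{\sqrt h}\Big)\,\Big(|\beta_1-\beta_2|+\frac{|a_1-a_2|}{\sqrt h}\Big)\,,
\]
where $\|q\|_{L^\infty}=+\infty$ if $q$ has no bounded density.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:gauss}:} The heat kernel $g_a(\sigma)=(4\pi a)^{-1/2}e^{-\sigma^2/4a}$ satisfies $\partial_ag_a=g_a''$ and
\[
\|g_a\|_{L^1}=1\,,\qquad\|g_a'\|_{L^1}\le a^{-1/2}\,,\qquad\|g_a\|_{L^\infty}\le a^{-1/2}\,,\qquad\|g_a'\|_{L^\infty}\le a^{-1}\,.
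\]
For fixed $x$, the partial derivatives of $F_{g_a*q}(x-\beta)$ with respect to $\beta$ and $a$ are $-(g_a*q)(x-\beta)$ and $(g_a'*q)(x-\beta)$. For $a\ge h$ they are bounded by $\kappa$ and $\kappa/\sqrt h$ respectively, where $\kappa=\min(\|q\|_{L^\infty},h^{-1/2})$. The mean value theorem gives the result. \fin

\noindent\textbf{Proof of Proposition~\ref{prop}:} Let $p_1,p_2\in X$, with strains $B_j$ and Gaussians $\Gamma^j_{s,t}$. Set
\[
r(t,y)=d\big(p_1(t,y),p_2(t,y)\big)\,,\qquad N(t)=\Big(\int_0^t\|r(s)\|^2ds\Big)^{1/2}\,,
\]
and, for $0\le s<t\le T$,
\[
E_{s,t}=|B_1(t)-B_2(t)|+|B_1(s)-B_2(s)|+\frac1{\sqrt{\nu(t-s)}}\int_s^t|D(p_1)-D(p_2)|\,.
\]
By \eqref{lip} and the Cauchy--Schwarz inequality, the last term is at most $2\alpha\nu^{-1/2}(\int_0^tr^2)^{1/2}$. The first two are controlled by \eqref{lipB} and \eqref{lip}. Therefore
\[
\|E_{s,t}\|\le C\,N(t)\,.
\]
In \eqref{duhamel}, we first replace $\Gamma^1$ by $\Gamma^2$, using Lemma~\ref{lem:gauss} with $h=\nu t$ in the first term and $h=\nu(t-s)$ in the integral. We then replace $Rp_1$ by $Rp_2$, using \eqref{lip}. For almost every $y$, this yields
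\[
d\big(\cF(p_1)(t),\cF(p_2)(t)\big)\le M\,E_{0,t}+\int_0^t\Big(\frac{E_{s,t}}{\sqrt{\nu(t-s)}}+2\,r(s)\Big)\,ds\,.
\]
By Minkowski's inequality, the right-hand side has norm at most $C\,N(t)$ in $L^2(\Omega)$. Consequently, for every $\lambda>0$,
\[
\int_0^Te^{-\lambda t}\,\big\|d\big(\cF(p_1)(t),\cF(p_2)(t)\big)\big\|^2dt
\le C\int_0^Te^{-\lambda t}N(t)^2\,dt
\le\frac C\lambda\int_0^Te^{-\lambda s}\|r(s)\|^2ds\,,
\]
with $C$ independent of $\lambda$. The weight $e^{-\lambda t}$ defines an equivalent metric on $X$, for which $\cF$ is a contraction once $\lambda>C$. The Banach fixed point theorem applies. \fin

\subsection{Fixed points are weak solutions, and conversely}\label{sec:weak}

We freeze $y$ outside a null set. With its initial condition, \eqref{eq:pR} then means that
\begin{equation}\label{weak}
\langle p(t),\phi\rangle=\langle p_0,\phi\rangle+\int_0^t\Big(\langle p,\,b\,\phi'+D(p)\,\phi''-\phi\rangle+\langle Rp,\phi\rangle\Big)\,ds
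\end{equation}
for all $t\in[0,T]$ and $\phi\in C_c^\infty(\RR)$.

\begin{lemma}\label{lem:weak}
Let $b\in L^1(0,T)$ and $B(t)=\int_0^tb$, and let $(p(t))_{0\le t\le T}$ be a measurable family of nonnegative functions, bounded in $L^1(\RR)$. Then \eqref{weak} holds if and only if $p=\cS[p,B]$ on $[0,T]$. In that case:
\begin{enumerate}
\item[(i)] $p(t)$ is a probability density and $D(p(t))\ge\eta\,e^{-t}$ for all $t$;
\item[(ii)] $p\in L^\infty((0,T)\times\RR)\cap\mathcal P_T$, with norms bounded in terms of $M$, $\nu$ and $T$ only;
\item[(iii)] for all $t$,
\begin{gather}
\int_\RR|\sigma|\,p(t)\,d\sigma\le\int_\RR|\sigma|\,p_0\,d\sigma+1+\sqrt{2\alpha T}+|B(t)|+\int_0^T|B|\,ds\,,\label{moment}\\
\tau(t)=\tau_0+B(t)+\int_0^t\big(m(p)-\tau\big)\,ds\,.\label{eq:tau}
\end{gather}
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:weak}:} In \eqref{weak}, take $\phi(\sigma)=e^{-i\xi\sigma}\zeta(\sigma/n)$, where $\zeta\in C_c^\infty(\RR)$ equals $1$ near $0$, and let $n\to\infty$. By dominated convergence, for every $\xi$ the function $\widehat p(\cdot,\xi)$ is absolutely continuous and
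\begin{equation}\label{ode}
\partial_t\widehat p+\big(1+i\xi b+\xi^2D(p)\big)\,\widehat p=\widehat{Rp}\,,\qquad\widehat p(0)=\widehat p_0\,.
\end{equation}
Conversely, \eqref{ode} implies \eqref{weak} by Parseval's formula. Since
\[
\widehat\Gamma_{s,t}(\xi)=\exp\Big(-i\xi\big(B(t)-B(s)\big)-\xi^2\int_s^tD(p)\Big)\,,
\]
variation of constants shows that \eqref{ode} is equivalent to $p=\cS[p,B]$.

\smallskip
(i) As $R$ preserves mass, \eqref{ode} at $\xi=0$ gives $\widehat p(t,0)=1$. The lower bound is \eqref{lower}, whose proof used only $Rp\ge0$ and \eqref{nondeg}.

\smallskip
(ii) Let $k(\xi)=1+\nu\xi^2$, so that $\int_\RR d\xi/k=\pi/\sqrt\nu$. By (i), $|\widehat{Rp}|\le1$ and $e^{-(t-s)}|\widehat\Gamma_{s,t}|\le e^{-k(t-s)}$. The Fourier transform of the integral term in \eqref{duhamel} is therefore bounded by $1/k$. Fourier inversion gives $p\le M+1/(2\sqrt\nu)$, and we also have
\begin{equation}\label{fourier}
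|\widehat p(t,\xi)|\le e^{-k(\xi)t}\,|\widehat p_0(\xi)|+\frac1{k(\xi)}\,.
\end{equation}
Here $\|\widehat p_0\|^2_{L^2}\le2\pi M$. Since $\widehat p$ is continuous in $t$, \eqref{fourier} and dominated convergence give $p\in C^0([0,T];L^2(\RR))$, with the stated bound. The bound in $L^2(0,T;H^1(\RR))$ follows from
\[
\int_0^T\!\!\int_\RR k\,|\widehat p\,|^2\,d\xi\,dt
\le\int_0^T\!\!\int_\RR\Big(2k\,e^{-2kt}|\widehat p_0|^2+\frac2k\Big)\,d\xi\,dt
\le2\pi\Big(M+\frac T{\sqrt\nu}\Big)\,.
\]

\smallskip
(iii) Since $D(p)\le\alpha$, the first absolute moment of $\Gamma_{s,t}$ is at most $|B(t)|+|B(s)|+\sqrt{2\alpha T}$. That of $Rp(s)$ is at most $1$. Inserting these bounds in \eqref{duhamel} gives \eqref{moment}. Means add under convolution, so \eqref{duhamel} also gives
\[
\tau(t)-B(t)=e^{-t}\tau_0+\int_0^te^{-(t-s)}\big(m(p(s))-B(s)\big)\,ds\,.
\]
Hence $\partial_t(\tau-B)=m(p)-\tau$, and \eqref{eq:tau} follows. \fin

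\noindent\textbf{Completion of the proof of Theorem~\ref{main}}

\smallskip
\noindent\emph{Existence.} Let $p$ be the fixed point of $\cF$, and let $u,\theta,B$ solve \eqref{maxwell} with $m=m(p)$. We choose $\cS[p,B]$ as the representative of $p$. For almost every $y$ this changes $p$ only at a null set of times, so that $p=\cS[p,B]$ now holds for all $t$.

Lemma~\ref{lem:weak} gives \eqref{eq:p} with its initial condition, the properties \eqref{mass}, and $p\in L^\infty(\Omega_T\times\RR)\cap L^\infty(\Omega;\mathcal P_T)$. Comparing \eqref{eq:tau} with \eqref{maxwell}, we get $\tau-\theta=-\int_0^t(\tau-\theta)$, whence $\tau=\theta$. Thus \eqref{eq:u} holds and $\tau\in C^0([0,T];L^2(\Omega))$.

Next, $\sup_t|B|\le\int_0^T|b|\,dt\in L^2(\Omega)$, so \eqref{moment} gives $\tau\in L^2(\Omega;L^\infty(0,T))$. Finally, $|\widehat p_0|+1/k$ belongs to $L^2(\Omega\times\RR)$, so \eqref{fourier} and dominated convergence give $p\in C^0([0,T];L^2(\Omega\times\RR))$.

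\smallskip
\noindent\emph{Uniqueness.} Let $(u,p)$ be any weak solution on $[0,T]$, with strain $B$. For almost every $y$, the function $p(\cdot,y)$ is continuous in $L^2(\RR)$. It is therefore nonnegative and, by Fatou's lemma, bounded in $L^1(\RR)$ at all times. Testing \eqref{eq:p} with products $\psi(t,y)\phi(\sigma)$, where $\phi$ runs through a countable dense family, we obtain \eqref{weak} for almost every $y$.

By Lemma~\ref{lem:weak}, $p\in X$ and $p=\cS[p,B]$. By \eqref{moment}, $\tau\in L^2(\Omega_T)$, and then $\tau\in C^0([0,T];L^2(\Omega))$ by \eqref{eq:tau}. Equations \eqref{eq:u} and \eqref{eq:tau} say that $(u,\tau)$ is the solution of \eqref{maxwell} with $m=m(p)$. Hence $p=\cF(p)$. This determines $p$ by Proposition~\ref{prop}, and then $u$ by Lemma~\ref{lem:macro}.

\smallskip
Since $T$ is arbitrary, these solutions are the restrictions of a single global one. \fin

\section{The case $\mu=0$}\label{sec:zero}

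When $\mu=0$, system \eqref{maxwell} is hyperbolic, and with $L^2$ data the shear rate $b$ need not be a function. The product $b\,\partial_\sigma p$ must then be given a meaning. We do this through the strain, by setting
\[
w(t)=\int_0^tu\,ds\,,\qquad B(t)=G_0\Big(\partial_yw(t)+\int_0^tV\,ds\Big)\,,\qquad\tilde p(t,y,x)=p\big(t,y,x+B(t,y)\big)\,.
\]
For $b\in L^2(\Omega_T)$, equation \eqref{eq:p} with its initial condition is equivalent to
\begin{equation}\label{moving}
\partial_t\tilde p-D(p)\,\partial^2_{xx}\tilde p+\un_{\{|x+B|>1\}}\,\tilde p=\frac{D(p)}\alpha\,\delta_{-B}(x)\,,\qquad\tilde p\ge0\,,\qquad\tilde p(0)=p_0\,.
\end{equation}
This form contains no derivative of $B$, and we adopt it when $\mu=0$.

\begin{theorem}\label{zero}
Let $\mu=0$, and let $u_0$ and $p_0$ be as in Theorem~\ref{main}. For every $T>0$ there is, up to null sets, exactly one pair $(u,p)$ with
\[
u\in C^0([0,T];L^2(\Omega))\,,\quad w\in C^0([0,T];H^1_0(\Omega))\,,\quad\tilde p\in L^\infty(\Omega_T;L^1(\RR))\cap L^\infty(\Omega;\mathcal P_T)
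\]
and $u(0)=u_0$ that satisfies \eqref{eq:u} and \eqref{moving} in the sense of distributions. Moreover $p$ is bounded, $\tau\in C^0([0,T];L^2(\Omega))$, and \eqref{mass} holds almost everywhere in $\Omega_T$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{zero}:} Only Lemmas~\ref{lem:macro} and~\ref{lem:weak} have to be adapted.

On the space $\cH$ of Section~\ref{sec:macro}, consider $\mathcal A(u,\theta)=(\rho^{-1}\partial_y\theta,\,G_0\,\partial_yu-\theta)$, with domain $H^1_0(\Omega)\times H^1(\Omega)$. This is the sum of a skew-adjoint operator and a bounded dissipative one, so it generates a contraction semigroup. By \cite[Proposition 3.1.16]{ABHN}, for $Y_0\in\cH$ and $f\in L^1(0,T;\cH)$, the function $Y(t)=e^{t\mathcal A}Y_0+\int_0^te^{(t-s)\mathcal A}f(s)\,ds$ is the only element of $C^0([0,T];\cH)$ such that, for all $t$,
\[
\int_0^tY\,ds\in\operatorname{dom}\mathcal A\qquad\text{and}\qquad Y(t)=Y_0+\mathcal A\int_0^tY\,ds+\int_0^tf\,ds\,.
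\]
With $Y_0=(u_0,\tau_0)$ and $f=(-\dot Vy,\,G_0V+m)$, this is \eqref{maxwell} for $\mu=0$, its first equation being integrated in time. The second equation shows that $B$ is continuous in $L^2(\Omega)$, hence $w$ in $H^1_0(\Omega)$. Since the semigroup is contractive, $\|\theta_1(t)-\theta_2(t)\|\le\int_0^t\|m_1-m_2\|$, and \eqref{lipB} follows as before. So Lemma~\ref{lem:macro} holds with $u$ in the class of Theorem~\ref{zero}.

Choose $B$ jointly measurable, with $B(0,\cdot)=0$. Sections~\ref{sec:def} and~\ref{sec:contr} use nothing else about the strain than \eqref{lipB}, so Proposition~\ref{prop} remains true.

For almost every $y$ we have $B(\cdot,y)\in L^2(0,T)$. The cut-off argument of Lemma~\ref{lem:weak} shows that \eqref{moving} is equivalent to
\[
\partial_tz+\big(1+\xi^2D(p)\big)\,z=e^{i\xi B}\,\widehat{Rp}\,,\qquad z(0)=\widehat p_0\,,
\]
where $z=e^{i\xi B}\,\widehat p$ is the Fourier transform of $\tilde p$. By variation of constants, this is again $p=\cS[p,B]$. Assertions (i) and (ii) of that lemma follow as before, with $\tilde p$ in place of $p$ in (ii), because $|z|=|\widehat p\,|$ and $z$ is continuous in $t$. The proof of (iii) never differentiates $B$ and is unchanged. It gives $\tau\in L^2(\Omega_T)$ by \eqref{moment}, and then $\tau\in C^0([0,T];L^2(\Omega))$ by \eqref{eq:tau}.

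As in the completion of the proof of Theorem~\ref{main}, the fixed point satisfies $\tau=\theta$ and so provides a solution. Conversely, for any solution the pair $(u,\tau)$ solves \eqref{maxwell} with $m=m(p)$, and $p$ is the fixed point of $\cF$. \fin

\end{document}
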